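\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\s}[1]{\bar{#1}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\row}{\operatorname{row}}

\title[Growth of pattern avoiding signed permutations]{The growth of pattern avoiding signed permutations and involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the growth of the number of signed permutations, and of signed involutions, that avoid an arbitrary nonempty set of signed patterns. For signed permutations this number is at most exponential, or $n!\,n^{O(1)}$, or $n!\,e^{\Theta(\sqrt n)}$. The case is decided by the length of a longest pattern common to all the forbidden ones. For signed involutions there is exactly one further case, with a factor $e^{\Theta(n^{1/3})}$. We also prove that no signed pattern is easier to avoid than its underlying unsigned pattern, and we determine, for all lengths, when the two are Wilf equivalent.
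\end{abstract}

\maketitle

\section{Introduction}

Two questions run through the study of pattern avoidance: how many permutations avoid given patterns, and which patterns give the same numbers. In the symmetric group the first question has a general answer. Marcus and Tardos \cite{MT} proved the Stanley--Wilf conjecture that forbidding any pattern leaves at most exponentially many permutations. Kaiser and Klazar \cite{KK} showed that, below this bound, the numbers jump from polynomial growth to the Fibonacci numbers. We prove counterparts of both theorems for the hyperoctahedral group and for its involutions.

Let $S_n$ and $B_n$ be the sets of permutations and signed permutations of length $n$, and let $I_n$ and $SI_n$ be the involutions among them. Negative letters are written with a bar. We draw $\pi\in B_n$ as the set of points $(i,|\pi_i|)$ in the plane, each carrying the sign of $\pi_i$. Conversely, a finite set of signed points with distinct abscissae and distinct ordinates represents a signed permutation. Reflection in the diagonal gives $\pi^{-1}$, and involutions are always drawn symmetrically. Erasing the bars of $\pi$ gives a permutation $\hat\pi$, and we call $\pi$ a \emph{signing} of $\hat\pi$.

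We say that $\pi$ \emph{contains} $\tau$ if some of its points represent $\tau$, and that it \emph{avoids} $\tau$ otherwise. Throughout, $T$ is a nonempty, possibly infinite, set of nonempty signed patterns, and constants may depend on $T$. We write $S_n(T)$, $B_n(T)$ and $SI_n(T)$ for the elements that avoid every member of $T$, and we put $\Av(T)=\bigcup_nB_n(T)$. Two patterns are \emph{Wilf equivalent} if they have equally many avoiders in every $B_n$.

Simion \cite{Si} proved that every $\rho\in B_2$ satisfies
\begin{equation}\label{simion}
|B_n(\rho)|=R_n:=\sum_{j=0}^n\binom nj^2j!=n!\,e^{(2+o(1))\sqrt n}.
\end{equation}
All sets $T\subseteq B_2$ were treated by Mansour and West \cite{MW}, and for involutions by Dukes and Mansour \cite{DM}. The Wilf classes of signed patterns were found up to length 4 in \cite{DMR} and for length 5 by Dukes, Jel\'inek, Mansour and Reifegerste \cite{DJMR}. Recently Arsenyan and Jel\'inek \cite{AJ} classified coloured patterns of length at most 3 on Young diagrams. The general growth theorems for ordered structures \cite{TW,Kl} concern speeds that are at most exponential, or the jump from these to factorial speed. They do not describe the range between $n!$ and $2^nn!$, which is where $|B_n(\tau)|$ lies for every single pattern $\tau$.

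We will describe this range for all $T$. Let $\ell(T)$ be the greatest length of a signed pattern contained in every member of $T$. We show that, for some $C$ and all $n\ge2$,
$$
\begin{array}{rcll}
&|B_n(T)|&\le C^n&\quad\mbox{if }\ell(T)=0,\\[2pt]
n!\le&|B_n(T)|&\le n^C\,n!&\quad\mbox{if }\ell(T)=1,\\[2pt]
R_n\le&|B_n(T)|&\le e^{C\sqrt n}\,n!&\quad\mbox{if }\ell(T)\ge2.
\end{array}
$$
The polynomial bound in the second line is the main difficulty. For signed involutions, with $|I_n|$ in place of $n!$, the same three types of growth occur together with exactly one more, $|I_n|\,e^{\Theta(n^{1/3})}$. Again an explicit criterion decides the case.

In addition, we prove a converse to the theorem of \cite{DJMR} that barring a diagonal block preserves the Wilf class. We show that $|B_n(\tau)|\le|B_n(\hat\tau)|$ for every signed pattern $\tau$, and that barring of blocks accounts for every Wilf equivalence between $\tau$ and $\hat\tau$. We begin with this result, since its method is the basis for the others.

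\section{The converse of barring}

We draw Young diagrams justified to the south-west. A \emph{transversal} of a diagram $\lambda$ is a set of cells with exactly one in each row and column. An occurrence of a pattern in a signed transversal counts only if the smallest rectangle enclosing it lies in $\lambda$. Let $B_\lambda(\tau)$ be the set of $\tau$-avoiding signed transversals. Two patterns are \emph{shape Wilf equivalent} if these sets have equal sizes for every $\lambda$.

The sum $\chi_1\oplus\chi_2$ places $\chi_2$ north-east of $\chi_1$, and the skew sum places it south-east. The terms of the finest decomposition of $\tau$ as a sum, or as a skew sum, are its \emph{sum components}, or its \emph{skew components}. By \cite[Theorem 3.1]{DJMR}, changing all signs of $\chi_2$ in $\chi_1\oplus\chi_2$ gives a shape Wilf equivalent pattern.

Our tool comes from extremal set theory. A family $F\subseteq\{+,-\}^E$ \emph{shatters} a subset $S$ of the finite set $E$ if every assignment of signs to $S$ extends to a member of $F$. Pajor's form \cite{Pa} of the Sauer--Shelah lemma states that
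\begin{equation}\label{pajor}
F\mbox{ shatters at least }|F|\mbox{ subsets of }E.
\end{equation}

Fix $\tau$ and $\lambda$, and let $P$ be a subset of a transversal. Let $F(P)$ be the family of $\tau$-avoiding signings of $P$, and let $a(P)$ be the number of $\hat\tau$-avoiding subsets of $P$. A signing avoids $\hat\tau$ exactly when its positive points do, so $a(P)$ also counts the $\hat\tau$-avoiding signings. Put $\Delta(P)=a(P)-|F(P)|$.

\begin{proposition}\label{defect}
For $x\in P$ we have $\Delta(P)\ge\Delta(P-x)\ge0$. The first inequality is strict if some member of $F(P-x)$ has no extension in $F(P)$.
\end{proposition}

\begin{proof}
A shattered set avoids $\hat\tau$, since an occurrence of $\hat\tau$ in it could be given the signs of $\tau$. So \eqref{pajor} shows that $\Delta$ is nonnegative.

Let $F_i$ consist of the signings of $P-x$ with at least $i$ extensions in $F(P)$. Then $|F(P)|=|F_1|+|F_2|$ and $F_1\subseteq F(P-x)$. If $F_2$ shatters $S$, then $F(P)$ shatters $S\cup\{x\}$. Hence $|F_2|\le a(P)-a(P-x)$ by \eqref{pajor}. Thus $\Delta(P)\ge a(P-x)-|F_1|$, and both claims follow.
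\end{proof}

\begin{theorem}\label{converse}
Let $\tau\in B_k$. Then $|B_\lambda(\tau)|\le|B_\lambda(\hat\tau)|$ for every Young diagram $\lambda$. Moreover:
\begin{enumerate}
\item $\tau$ and $\hat\tau$ are shape Wilf equivalent if and only if the sign is constant on each sum component of $\tau$.
\item $\tau$ and $\hat\tau$ are Wilf equivalent if and only if the sign is constant on each sum component of $\tau$, or is constant on each skew component. Otherwise $|B_n(\tau)|<|B_n(\hat\tau)|$ for all $n\ge2k-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Summing $\Delta(P)\ge0$ over all transversals gives the inequality. The conditions in (1) and (2) are sufficient by the barring theorem quoted above, together with reversal and the change of all signs.

Call a $\tau$-avoiding set of signed points a \emph{trap} if one further point can be added that creates $\tau$ whichever sign it receives. By Proposition~\ref{defect}, $\Delta$ is positive on every transversal that contains the points of a trap and the further point. We construct traps with $2k-2$ points by gluing two copies of $\tau$ at one entry. (Such gluings are studied for another purpose in \cite{JO}.)

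Let $p$ and $q$ be entries of $\tau$ with opposite signs. Draw a flat copy of $\tau$ with $p$ at the origin and a tall copy with $q$ at the origin. Stretch them so that the other points of the flat copy lie to the left or right of the whole tall copy, and the other points of the tall copy lie above or below the whole flat copy. Now delete the origin. The result is a trap unless it contains $\tau$.

Suppose that it has an occurrence of $\tau$. Let $U$ be the set of entries of $\tau$ matched in the tall copy and $V$ the set of those matched in the flat copy. Both are nonempty, $U$ occupies consecutive positions, and $V$ has consecutive values. The number of entries to the left of $U$ is at most the number of entries of $\tau$ to the left of $p$, and likewise on the right. Hence $p\in U$. Similarly $q\in V$. We call such a partition a \emph{$(p,q)$-split}.

For (1), suppose that $p$ is north-west of $q$. Remove from the square board the cells that are both above the flat copy and to the right of the tall copy. Each copy, with its enclosing rectangle, lies in the resulting diagram. In an occurrence as above, the point matching $p$ is above the flat copy and the point matching $q$ is to the right of the tall copy. This occurrence does not count in the diagram, so we have a trap. Shape Wilf equivalence therefore forces the two entries of every inversion to have equal signs. Since the entries of a sum component are connected by inversions, (1) follows.

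For (2), assume that the square board has no trap with $2k-2$ points. Then a $(p,q)$-split exists for all $p,q$ with opposite signs. Suppose that such a $p$ is north-west of $q$, and that an entry $z$ is north-east of both. Then $z\in U$ would force $q\in U$, and $z\in V$ would force $p\in V$. So there is no such $z$. In the same way, a $(q,p)$-split excludes an entry south-west of both. Consequently, if $\tau$ has at least two sum components, each has constant sign. By reversal, the same holds for skew components.

It remains to treat the case where $k>1$ and $\tau$ is indecomposable in both senses. Its first entry $f$, highest entry $m$ and last entry $l$ are then distinct. Delete from $\tau\oplus\tau$ the entry $m$ of the first summand and the entry $f$ of the second. What is left avoids $\tau$. A point in the column of the deleted $m$ and the row of the deleted $f$ can replace either of them. Since there is no trap, $f$ and $m$ have equal signs. By reversal, so do $m$ and $l$.

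Suppose that some entry $q$ has the other sign. An $(f,q)$-split gives a proper suffix $V\ni q$ with consecutive values, and an $(l,q)$-split gives a proper prefix $V'\ni q$ with consecutive values. These two sets cover $\tau$, so $V$ consists of the smallest values or of the largest values. Then $\tau$ is decomposable, a contradiction. Hence $\tau$ has constant sign.
\end{proof}

For an unsigned pattern $\pi$, the limit $L(\pi)=\lim_j|S_j(\pi)|^{1/j}$ exists, is finite, and satisfies $|S_j(\pi)|\le L(\pi)^j$ \cite{Ar,MT}. Choosing the positive entries first, we get
$$
|B_n(\pi)|=n!\sum_j\binom nj\frac{|S_j(\pi)|}{j!}\le n!\sum_j\frac{(L(\pi)n)^j}{j!^2}.
$$
This gives a Stanley--Wilf theorem for signed patterns.

\begin{corollary}
Every signed pattern $\tau$ satisfies $|B_n(\tau)|\le n!\,e^{2\sqrt{L(\hat\tau)n}}$.
\end{corollary}

\section{Frames}

In this section we identify the configurations that make $B_n(T)$ and $SI_n(T)$ large. A \emph{frame of order $d$} in a set of signed points consists of pairwise disjoint intervals $X_1,\ldots,X_d$ and pairwise disjoint intervals $Y_1,\ldots,Y_d$, such that every $X_i\times Y_j$ contains a point and every $X_i\times Y_i$ contains points of both signs.

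We call any frame in a signed permutation a \emph{$0$-frame}. In a signed involution, the family $(X_i)$ is \emph{closed} if $X_i\times X_j$ contains a point whenever $i\ne j$, and likewise for $(Y_i)$. For $\kappa=1,2$, a \emph{$\kappa$-frame} is a frame in a signed involution with at least $\kappa$ closed families. We say that $T$ \emph{bounds $\kappa$-frames} if the $\kappa$-frames in members of $\Av(T)$ have bounded order.

Six of the eight patterns in $B_2$ are involutions. The other two, $2\s1$ and $\s21$, are inverse to each other. For $\rho\in\{2\s1,\s21\}$ and $\alpha,\beta\in\{+,-,0\}$, let $K(\alpha,\rho,\beta)$ be the set of signed permutations that can be cut by a vertical and a horizontal line into four, possibly empty, blocks as follows:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|}\hline
\mbox{avoids }\rho&\mbox{all signs }\beta\\\hline
\mbox{all signs }\alpha&\mbox{avoids }\rho^{-1}\\\hline
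\end{array}
$$
Here the sign $0$ means that the block has no entries. We call the six classes $\Av(\rho)$ with $\rho\in SI_2$, and the eight classes $K(\alpha,\rho,\beta)$ with $\alpha,\beta\ne0$, \emph{thick}. The eight classes in which exactly one of $\alpha,\beta$ is $0$ are called \emph{thin}. All these classes are closed under taking patterns, so each lies in $\Av(T)$ exactly when it has no member in $T$.

\begin{proposition}\label{ramsey}
If $T$ does not bound $0$-frames, then $\ell(T)\ge2$. If it does not bound $1$-frames, then $\Av(T)$ contains a thick or a thin class. If it does not bound $2$-frames, then $\Av(T)$ contains a thick class.
\end{proposition}

\begin{proof}
By Ramsey's theorem and the pigeonhole principle, there are arbitrarily large frames of the given kind that all have the following form. We have $X_1<\dots<X_d$, and the $Y_i$ are monotone in a fixed direction. For fixed signs $\gamma$ and $\delta$, the rectangle $X_i\times Y_j$ contains a point of sign $\gamma$ if $i<j$, and a point of sign $\delta$ if $i>j$.

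Suppose first that the $Y_i$ increase. We find a decreasing pattern $\rho\in B_2$ such that every $\pi\in B_n(\rho)$ admits a strictly increasing function $\varphi\colon\{1,\ldots,n\}\to\mathbb R$ with the following property: the entries above the graph of $\varphi$ have sign $\gamma$, and those below it have sign $\delta$. If $\gamma=\delta$, give both entries of $\rho$ the sign $-\gamma$. The entries of $\pi$ with this sign increase, and we let the graph pass through them. If $\gamma\ne\delta$, give the first entry of $\rho$ the sign $\delta$ and the second the sign $\gamma$, and put
$$
\varphi(i)=\frac i{n+1}+\max\bigl(\{0\}\cup\{|\pi_j|:j\le i,\ \pi_j\mbox{ has sign }\delta\}\bigr).
$$

Let $f(i)$ and $g(i)$ be the ranks of $\varphi(i)$ and $|\pi_i|$ in the set $\{\varphi(1),\ldots,\varphi(n)\}\cup\{1,\ldots,n\}$. In a frame of order at least $2n$, the rectangle $X_{f(i)}\times Y_{g(i)}$ contains a point with the sign of $\pi_i$. These points represent $\pi$, and we call $(f,g)$ a \emph{placement} of $\pi$. Thus $\Av(\rho)\subseteq\Av(T)$. If the $Y_i$ decrease, we turn the picture upside down and reach the same conclusion with an increasing pattern $\rho$. In either case every member of $T$ contains $\rho$, so $\ell(T)\ge2$.

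Now consider $1$-frames or $2$-frames. By symmetry we may assume that $(X_i)$ is closed. If $\rho\in SI_2$, we are done. So let $\rho\in\{2\s1,\s21\}$; the $Y_i$ then increase. By Ramsey's theorem again, we may assume that every $X_i\times X_j$ with $i\ne j$ contains a point of a fixed sign $\alpha$. For $2$-frames we may assume the same of $Y_i\times Y_j$ and a sign $\beta$, and for $1$-frames we put $\beta=0$. We may also assume that each of the relations $Y_i<X_j$ and $X_i<Y_j$ holds either for all $i<j$ or for none.

If both relations hold, the convex hulls $H_i$ of $X_i\cup Y_i$ are disjoint. Taking $(H_i)$ for both families gives a frame with $\gamma=\delta$, because the point set is symmetric. The first part of the proof then gives a thick class.

Suppose that $Y_1<X_d$ fails. After we drop the indices $1$ and $d$, all the $X_i$ precede all the $Y_j$. Let $\pi\in K(\alpha,\rho,\beta)$ have length $n$. Take a placement of its north-west block and multiply all indices by $n+1$. This leaves room to assign distinct intervals $X_i$ to all positions left of the vertical cut, and distinct intervals $Y_j$ to all values above the horizontal cut, in increasing order. In a large frame only the lower half of the indices is used.

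Do the same for $\pi^{-1}$ with the upper half of the indices, and reflect in the diagonal. This assigns intervals to the remaining values and positions of $\pi$. An entry of the south-west block now receives a rectangle $X_i\times X_j$ with $i\ne j$, and an entry of the north-east block receives a rectangle $Y_i\times Y_j$ with $i\ne j$. So every entry receives a rectangle containing a point of its sign, and $K(\alpha,\rho,\beta)\subseteq\Av(T)$. If instead $X_1<Y_d$ fails, the same argument gives $K(\beta,\rho^{-1},\alpha)\subseteq\Av(T)$.
\end{proof}

When frames are bounded, a shattered set forces many rectangles to be empty. To state this, let $P$ represent a permutation or an involution. In the first case put $E=P$. In the second, let $E$ consist of the points of $P$ on or above the diagonal, and give mirror images equal signs. From now on, \emph{shattered} refers to the family of signings of $E$ for which $P$ avoids $T$.

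Take points $s_1,\ldots,s_m\in E$ with $s_i\in X_i\times Y_i$, where the $X_i$ are pairwise disjoint intervals and so are the $Y_i$. The \emph{tests} of a pair $i<j$ are the rectangles $X_i\times Y_j$ and $X_j\times Y_i$. For $\kappa=2$ we add $X_i\times X_j$ and $Y_i\times Y_j$. For $\kappa=1$ we add either one of these two, making the same choice for all pairs.

\begin{proposition}\label{turan}
Suppose that $T$ bounds $\kappa$-frames, and that $P$ is a permutation if $\kappa=0$ and an involution otherwise. There is a constant $h$, depending only on $T$, with the following property. If $\{s_1,\ldots,s_m\}$ is shattered and $m\ge2h$, then at least $m^2/(4h)$ pairs have a test that contains no point of $P$.
\end{proposition}

\begin{proof}
Let $d$ exceed the order of every $\kappa$-frame in a member of $\Av(T)$, and put $h=4d^2$. Join $i$ and $j$ if all their tests meet $P$. Suppose that this graph has a clique of size $h$. By the Erd\H os--Szekeres theorem, $2d$ of its points form a monotone sequence. Sign them alternately and extend this to a $T$-avoiding signing. Group the sequence into $d$ consecutive pairs, and take the convex hulls of the two $X$-intervals and of the two $Y$-intervals in each pair. This is a $\kappa$-frame of order $d$, a contradiction. By Tur\'an's theorem, the graph therefore misses at least $m^2/(2h)-m/2\ge m^2/(4h)$ edges.
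\end{proof}

\section{Counting shattered sets}

We now prove the upper bounds, treating permutations and involutions together. Let $q_n$ denote $|B_n(T)|/n!$ or $|SI_n(T)|/|I_n|$, respectively. By \eqref{pajor}, $q_n$ is at most the expected number of shattered sets in a uniformly random member of $S_n$ or $I_n$. We will weigh the number of possible shattered sets against the probability of the empty rectangles they require.

Put $N=\sqrt n$. For permutations, let $\mu$ be the area measure on $[0,N]^2$. For involutions, let $\mu$ be the area measure on the part of this square above the diagonal, plus the measure $dx$ on the diagonal. Let $E$ be a Poisson process with intensity $\mu$. Let $P$ be $E$, or the union of $E$ and its mirror image, respectively. In both cases,
\begin{equation}\label{void}
\Pr(P\cap Z=\emptyset)\le e^{-\operatorname{area}(Z)/2}\qquad\mbox{for measurable }Z\subseteq[0,N]^2.
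\end{equation}

The set $P$ represents a given member of $S_n$ with probability $e^{-n}n^n/n!^2$, or a given member of $I_n$ with probability $e^{-N-n/2}N^n/n!$. Chowla, Herstein and Moore \cite{CHM} proved that
\begin{equation}\label{chm}
|I_n|\sim2^{-1/2}n^{n/2}e^{-n/2+\sqrt n-1/4}\qquad\mbox{and}\qquad|I_n|\le(1+\sqrt n)\,|I_{n-1}|.
\end{equation}
So in both cases Stirling's formula gives $\Pr(|P|=n)=\Theta(1/N)$.

Define a measure on finite point sets by $\nu=\sum_{s\ge0}\mu^{\otimes s}/s!$. For a fixed finite set $S$, let $p(S)$ be the probability that $S$ is shattered when its points are added to $E$. The multivariate Mecke equation \cite[Chapter 4]{LP} says that the expected number of shattered subsets of $E$ is $\int p\,d\nu$. Hence
\begin{equation}\label{mecke}
q_n=O(N)\int p\,d\nu.
\end{equation}

Fix $\tau\in T$, and call $S$ \emph{admissible} if it avoids $\hat\tau$. As in Proposition~\ref{defect}, $p(S)=0$ unless $S$ is admissible. Subsets of admissible sets are admissible.

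We need two facts about $\nu$. First, the sets that can be partitioned into members of given families $\mathcal A_1,\ldots,\mathcal A_j$, one part from each, have measure at most $\prod_i\nu(\mathcal A_i)$. This follows by summing over the ways to distribute the points among the parts. Second, let $X$ and $Y$ be finite unions of intervals, and let $X\times Y$ have area $v$. With $c_0=2\sqrt{L(\hat\tau)}+1$, we have
\begin{equation}\label{volume}
\nu\{S\subseteq X\times Y:S\mbox{ admissible}\}\le e^{c_0\sqrt v}.
\end{equation}
Indeed, $s$ independent uniform points of $X\times Y$ represent a uniform permutation. So the points off the diagonal contribute a factor at most $\sum_s(L(\hat\tau)v)^s/s!^2\le e^{2\sqrt{L(\hat\tau)v}}$. The points on the diagonal contribute at most $e^{\sqrt v}$, since $X\cap Y$ has length at most $\sqrt v$.

For finer estimates we look at $S$ through grids of all aspect ratios. Let $r$ be a positive integer. For $0\le t\le r$, the \emph{$t$-grid} divides the square into $2^{r-t}$ equal columns and $2^t$ equal rows. The cells of all these grids have the same area $A=n/2^r$. Let $m_t=m_t(S)$ be the largest number of points of $S$ that lie in distinct rows and distinct columns of the $t$-grid. By K\H onig's theorem, this is also the least number of rows and columns covering $S$. Put $M(S)=m_0+\dots+m_r$.

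\begin{proposition}\label{entropy}
For every $M\ge0$, the admissible sets $S$ with $M(S)=M$ have measure at most $\Lambda^M$, where $\Lambda=32e^{2c_0\sqrt A}$.
\end{proposition}

\begin{proof}
We may assume that $S\ne\emptyset$. We first choose minimum covers that are nested, using the standard argument for parametric submodular minimization \cite{To}. Let $\col_t(V)$ and $\row_t(V)$ count the columns and rows of the $t$-grid that meet $V$. Then $m_t$ is the minimum of
$$
f_t(V)=\col_t(V)+\row_t(S\setminus V)
$$
over $V\subseteq S$. Let $V,V'\subseteq S$. Each column of the $(t+1)$-grid that meets $V$ but not $V'$ contains a column of the $t$-grid that meets $V$ but not $V\cap V'$. Hence
$$
\col_{t+1}(V\cup V')-\col_{t+1}(V')\le\col_t(V)-\col_t(V\cap V').
$$
The same reasoning applies to rows and the complements of $V'$ and $V$, with the two grids interchanged. Adding the two inequalities, we obtain
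$$
f_t(V\cap V')+f_{t+1}(V\cup V')\le f_t(V)+f_{t+1}(V').
$$
So if $V$ minimizes $f_t$ and $V'$ minimizes $f_{t+1}$, then $V\cup V'$ minimizes $f_{t+1}$. Since $f_0(\emptyset)=f_r(S)=1$, there are sets
$$
\emptyset=V_0\subseteq V_1\subseteq\dots\subseteq V_r=S\qquad\mbox{with}\qquad f_t(V_t)=m_t.
$$

Let $\mathcal C_t$ be the set of columns of the $t$-grid that meet $V_t$, and let $\mathcal R_t$ be the set of its rows that meet $S\setminus V_t$. Each has at most $m_t$ members. Every member of $\mathcal C_t$ is half of a member of $\mathcal C_{t+1}$, and every member of $\mathcal R_{t+1}$ is half of a member of $\mathcal R_t$. Both $\mathcal C_r$ and $\mathcal R_0$ consist of the whole square. There are at most $2^M$ choices for the positive integers $m_t$. Given these, there are at most $4^M$ choices for $(\mathcal C_t)$ and at most $4^M$ for $(\mathcal R_t)$.

Fix these data. The set $V_{t+1}\setminus V_t$ lies in the intersection of $\bigcup\mathcal C_{t+1}$ and $\bigcup\mathcal R_t$. This is a product set of area at most $2Am_tm_{t+1}\le A(m_t+m_{t+1})^2$. The sets $V_{t+1}\setminus V_t$ partition $S$. By \eqref{volume}, the admissible sets with the given data therefore have measure at most $e^{2c_0\sqrt A\,M}$.
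\end{proof}

\begin{theorem}\label{upper}
The following bounds hold.
\begin{enumerate}
\item For both permutations and involutions, $q_n\le e^{O(\sqrt n)}$.
\item For involutions, if $T$ bounds $2$-frames, then $q_n\le e^{O(n^{1/3})}$.
\item For permutations, if $T$ bounds $0$-frames, then $q_n\le n^{O(1)}$. The same holds for involutions if $T$ bounds $1$-frames.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from \eqref{mecke} and from \eqref{volume} applied to the whole square.

For the other parts, take $h$ from Proposition~\ref{turan}. Let $n$ be large, and choose an even $r$ with $100h\le A<400h$. Given $S$ and $t$, fix $m_t$ points of $S$ in distinct rows and columns of the $t$-grid, and let $X_i\times Y_i$ be their cells. We call a cell \emph{empty} if it does not meet $P$.

\smallskip
(2) Take $t=r/2$ and $m=m_t$. The cells are squares, so every test is a cell. There are at most $2m^2$ tests, and each cell is a test of at most three pairs. If $S$ is shattered and $m\ge2h$, then at least $m^2/(12h)$ of these cells are empty. By \eqref{void} and a union bound over the possible sets of empty cells,
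$$
p(S)\le2^{2m^2}e^{-Am^2/(24h)}\le e^{-m^2}.
$$
Thus $p(S)\le e^{4h^2-m^2}$ whatever the value of $m$.

The grid has at most $N$ rows and columns in total, and $m$ of them cover $S$. The chosen rows form a product set of area at most $mN\sqrt A$, and so do the chosen columns. By \eqref{volume}, there is a constant $c_1$ such that
$$
\int p\,d\nu\le e^{4h^2}\sum_{m\ge0}\exp\bigl(m\log N+c_1\sqrt{mN}-m^2\bigr).
$$
Now $m\log N\le m^2/4+\log^2N$ and $c_1\sqrt{mN}\le m^2/4+O(N^{2/3})$. The sum is therefore $e^{O(N^{2/3})}$, and \eqref{mecke} gives (2).

\smallskip
(3) Here we use all the grids at once. For involutions we choose the additional test separately for each $t$. If the $X_i$ are at least as long as the $Y_i$, we take $X_i\times X_j$ and shrink it to a cell $X_i\times X_j'$, where $X_j'\subseteq X_j$ depends only on $j$. Otherwise we shrink $Y_i\times Y_j$ to a cell $Y_i'\times Y_j$ in the same way.

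For permutations and involutions alike, we now have at most $2m_t^2$ test cells in the $t$-grid, each belonging to at most two pairs. Their union $Z_t$ meets at most $2m_t$ columns and at most $2m_t$ rows. If $S$ is shattered and $m_t\ge2h$, then at least $m_t^2/(8h)$ of them are empty.

Test cells of different grids may overlap, so we select grids that are far apart. Fix a constant $D\ge2h$ so large that
$$
\sum_{j>\sqrt D}4j^22^{-j}\le\frac12\qquad\mbox{and}\qquad e^{\sqrt D/3}\ge2\Lambda.
$$
List the indices $t$ with $m_t\ge D$. Select one for which $m_t$ is largest, and remove from the list every $u$ with $|u-t|\le\sqrt{m_t}$. Repeat until the list is empty. Let $W$ be the sum of $m_t^2$ over the selected indices. The indices removed when $t$ is selected contribute at most $3m_t^{3/2}\le3m_t^2/\sqrt D$ to $M(S)$. Hence
\begin{equation}\label{weight}
M(S)\le D(r+1)+3W/\sqrt D.
\end{equation}

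Suppose that $u$ is selected before $t$, and put $j=|u-t|$. Then $D\le m_u<j^2$. Either the columns or the rows of the $u$-grid are $2^j$ times narrower than those of the $t$-grid. So $Z_u$ covers at most a fraction $2m_u2^{-j}\le2j^22^{-j}$ of any cell of the $t$-grid. Each $j$ arises from at most two indices $u$. By the choice of $D$, at least half of every cell of the $t$-grid lies outside all the earlier sets $Z_u$.

Consequently, if $S$ is shattered, the empty test cells of the selected grids have a union of area at least $AW/(16h)$. These grids have at most $2W$ test cells in all. By \eqref{void} and a union bound,
$$
p(S)\le2^{2W}e^{-AW/(32h)}\le e^{-W}.
$$
Combining this with \eqref{weight} and Proposition~\ref{entropy}, we obtain
$$
\int p\,d\nu\le\sum_{M\ge0}\Lambda^Me^{-\sqrt D\,(M-D(r+1))/3}\le2e^{D^{3/2}(r+1)/3}.
$$
Since $r\le\log_2n$, this is $n^{O(1)}$, and \eqref{mecke} completes the proof.
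\end{proof}

\section{Classification}

It remains to match the upper bounds with constructions. For signed permutations, Simion's formula provides all that is needed.

\begin{theorem}\label{mainB}
Let $T$ be a nonempty set of signed patterns. There is a constant $C$ such that the following holds for all $n\ge2$.
\begin{enumerate}
\item If $\ell(T)=0$, then $|B_n(T)|\le C^n$.
\item If $\ell(T)=1$, then $n!\le|B_n(T)|\le n^C\,n!$.
\item If $\ell(T)\ge2$, then $R_n\le|B_n(T)|\le e^{C\sqrt n}\,n!$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\ell(T)=0$, then $T$ has a member with only positive entries and a member with only negative entries. Let $L$ be the larger of the limits $L(\hat\tau)$ for these two patterns. Choosing the positions and values of the positive entries gives $|B_n(T)|\le\sum_j\binom nj^2L^n\le(4L)^n$.

If $\ell(T)\ge1$, some sign occurs in every member of $T$, and the $n!$ permutations that use only the other sign avoid $T$. If $\ell(T)=1$, then $T$ bounds $0$-frames by Proposition~\ref{ramsey}, and Theorem~\ref{upper}(3) applies. If $\ell(T)\ge2$, then $B_n(\rho)\subseteq B_n(T)$ for some $\rho\in B_2$, and we use \eqref{simion} and Theorem~\ref{upper}(1).
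\end{proof}

If $\ell(T)=0$, then also $|SI_n(T)|\le C^n$. The other sets fall into three types.

\begin{theorem}\label{mainI}
Let $T$ be a nonempty set of signed patterns with $\ell(T)\ge1$.
\begin{enumerate}
\item If $T$ is disjoint from some thick class, then $|SI_n(T)|=|I_n|\,e^{\Theta(\sqrt n)}$.
\item If $T$ meets every thick class but is disjoint from some thin class, then $|SI_n(T)|=|I_n|\,e^{\Theta(n^{1/3})}$.
\item If $T$ meets every thick and every thin class, then $|I_n|\le|SI_n(T)|\le n^{O(1)}|I_n|$.
\end{enumerate}
\end{theorem}

\begin{proof}
The three upper bounds follow from Proposition~\ref{ramsey} and Theorem~\ref{upper}. Involutions of constant sign give the lower bound in (3). For the other lower bounds, write $q_n=|SI_n(T)|/|I_n|$. Since $R_j\ge2\cdot j!$ for $j\ge1$, formula \eqref{simion} gives a constant $c>0$ with $R_j\ge j!\,e^{c\sqrt j}$ for all $j\ge0$.

Suppose that $\Av(\rho)\subseteq\Av(T)$ for some $\rho\in SI_2$. The six patterns in $SI_2$ have equally many avoiders in $SI_n$ (see \cite{DM} and \cite[Section 2]{DMR}), so it suffices to count the avoiders of $21$. An involution avoids $21$ if its $2$-cycles are negative, whatever the signs of its fixed points. By \eqref{chm}, the mean number of fixed points in $I_n$ is $n|I_{n-1}|/|I_n|\ge n/(1+\sqrt n)$. Jensen's inequality gives $q_n\ge2^{n/(1+\sqrt n)}$.

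Next suppose that $K(\alpha,\rho,\beta)\subseteq\Av(T)$ with $\alpha,\beta\ne0$. Cut each member of $I_n$ after position and value $u=\lfloor n/2\rfloor$, and let $J$ be the number of entries in its north-west block. The involutions with prescribed entries in the two diagonal blocks form a set of size $J!$. From this set we obtain $R_J$ signed involutions in $K(\alpha,\rho,\beta)$, by signing the diagonal blocks with $\alpha$ and $\beta$ and filling the north-west block with any member of $B_J(\rho)$. For a uniformly random involution we therefore have
$$
q_n\ge\mathbb E\,e^{c\sqrt J}\ge\mathbb E\,e^{cJ/\sqrt n}\ge e^{c\,\mathbb EJ/\sqrt n}.
$$
By \eqref{chm}, $\mathbb EJ=u(n-u)|I_{n-2}|/|I_n|=\Omega(n)$. This proves (1).

Finally, suppose that $K(\alpha,\rho,0)\subseteq\Av(T)$ with $\alpha\ne0$; the case of $K(0,\rho,\beta)$ is symmetric. Match the last $j$ indices with any $j$ of the first $n-j$, using a member of $B_j(\rho)$ as the north-west block. Put an arbitrary involution of sign $\alpha$ on the remaining indices. For $j\le n/4$, \eqref{chm} gives
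$$
q_n\ge\binom{n-j}jR_j\frac{|I_{n-2j}|}{|I_n|}\ge e^{c\sqrt j}\left(\frac{n-2j}{(1+\sqrt n)^2}\right)^j.
$$
Thus $\log q_n\ge c\sqrt j-O(j^2/n+j/\sqrt n)$. Taking $j=\lfloor\varepsilon n^{2/3}\rfloor$ with a small fixed $\varepsilon>0$ proves (2).
\end{proof}

A pattern of length at least 3 has two entries with equal signs, and these form a member of $SI_2$. Both $2\s1$ and $\s21$ belong to every thick and every thin class. This settles the case of a single pattern.

\begin{corollary}
Every signed pattern $\tau$ of length at least $2$ satisfies $|B_n(\tau)|=n!\,e^{\Theta(\sqrt n)}$. It also satisfies $|SI_n(\tau)|=|I_n|\,e^{\Theta(\sqrt n)}$, except for $\tau=2\s1$ and $\tau=\s21$, where $|SI_n(\tau)|=|I_n|\,n^{O(1)}$.
\end{corollary}

The exponent $1/3$ already occurs for three short patterns.

\begin{corollary}
For $T=\{3\s21,\ \s32\s14,\ \s32\s1\s4\}$ we have $|SI_n(T)|=|I_n|\,e^{\Theta(n^{1/3})}$.
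\end{corollary}

\begin{proof}
The only member of $SI_2$ contained in $3\s21$ is $21$, and $\s32\s1\s4$ avoids it. So $T$ meets $\Av(\rho)$ for every $\rho\in SI_2$. Now cut the three patterns after position 2 and above value 1. This shows that they lie in $K(\alpha,\s21,\beta)$, $K(\alpha,2\s1,+)$ and $K(\alpha,2\s1,-)$, respectively, for all $\alpha$ and $\beta$. Hence $T$ meets every thick class.

In a member of $K(+,2\s1,0)$, each negative entry is of one of two kinds. Either it is in the north-west block and has no positive entry to its north-west, or it is in the south-east block and has no positive entry to its south-east. This excludes $3\s21$. It also forces an occurrence of $\s32\s1$ to begin in the north-west block and end in the south-east block. An entry north-east of the whole occurrence would lie in the empty block. So $T$ is disjoint from this thin class.
\end{proof}

Every thick or thin class contains $\Av(\rho)$ for some $\rho\in B_2$, so the first two cases of Theorem~\ref{mainI} require $\ell(T)\ge2$. Taken together, the two theorems therefore divide the nonempty sets of signed patterns into exactly five types. They are listed in Table~\ref{types}.

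\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|l|}\hline
$\ell(T)$&$|B_n(T)|$&$|SI_n(T)|$&example of $T$\\\hline
$0$&at most $C^n$&at most $C^n$&$\{12,\ \s1\s2\}$\\\hline
$1$&$n!\,n^{O(1)}$&$|I_n|\,n^{O(1)}$&$\{12,\ 21\}$\\\hline
$\ge2$&$n!\,e^{\Theta(\sqrt n)}$&$|I_n|\,n^{O(1)}$&$\{2\s1\}$\\\hline
$\ge2$&$n!\,e^{\Theta(\sqrt n)}$&$|I_n|\,e^{\Theta(n^{1/3})}$&$\{3\s21,\ \s32\s14,\ \s32\s1\s4\}$\\\hline
$\ge2$&$n!\,e^{\Theta(\sqrt n)}$&$|I_n|\,e^{\Theta(\sqrt n)}$&one pattern of length $\ge3$\\\hline
\end{tabular}
\vspace*{1ex}
\caption{The five types of growth.}\label{types}
\end{table}

\begin{remark}
{\rm Two questions are left open. We do not prove that $n^{-1/2}\log(|B_n(\tau)|/n!)$ converges for every signed pattern $\tau$. Also, Theorem~\ref{converse} compares $\tau$ only with $\hat\tau$. It does not give the full Wilf classification of $B_k$, which would include the unsolved classification of $S_k$.}
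\end{remark}

\end{document}
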